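\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\wt}{\widetilde}
\newcommand{\hD}{\widehat D}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hN}{\widehat N}
\newcommand{\hZ}{\widehat Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
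\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The prime radical of the enveloping algebra of a Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The enveloping algebra of a Lie algebra is a domain, whereas the enveloping
algebra $U(\g)$ of a finite-dimensional Lie superalgebra
$\g=\g_\ev\oplus\g_\od$ may contain nilpotent ideals. The basic tool for
excluding them is due to Bell \cite{Bel}. Let $y_1,\dots,y_m$ be a basis of
$\g_\od$, and regard $([y_i,y_j])$ as a symmetric matrix over the polynomial
ring $S(\g_\ev)$. Bell proved that $U(\g)$ is prime if the determinant
$d(\g)$ of this matrix is non-zero.

This criterion was applied to the simple Lie superalgebras of characteristic
zero in \cite{Bel,WPW,W}. For some of them $d(\g)=0$. In the case of the
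periplectic series, Kirkman and Kuzmanovich \cite{KK} showed that $U(\g)$ is
not semiprime, and its radical was studied further by Serganova \cite{Se}. It
is also shown in \cite{KK} that $U(\g)$ has only one minimal prime ideal if
$\g$ is classical simple or nilpotent. Three questions arise from this work
and, to our knowledge, have remained open (see \cite{W} and
\cite[Chapter 15]{M} for background). Is Bell's condition necessary? Is a
semiprime $U(\g)$ always prime? Is the minimal prime ideal of $U(\g)$ always
unique?

Our main result (Theorem~\ref{main}) gives a positive answer to all three
over any field of characteristic different from $2$, and determines the size
of the radical. Let $\rho$ be the rank of $([y_i,y_j])$ and $r=m-\rho$. We
prove that $U(\g)$ has a unique minimal prime ideal $N$, that $N^r\ne0$ and
$N^{r+1}=0$, and that $N^j/N^{j+1}$ has rank $\binom rj2^\rho$ over
$U(\g_\ev)$.

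Over an algebraically closed field of characteristic $p>2$ we deduce that the
maximal dimension of an irreducible $\g$-module is $2^{\lceil\rho/2\rceil}$
times the corresponding number for $\g_\ev$ (Theorem~\ref{kw}). Thus the super
version of the first Kac--Weisfeiler conjecture holds for $\g$ if and only if
the original conjecture \cite{VK} holds for $\g_\ev$. The super version was
proposed by Shu \cite{Sh}, who proved it for basic classical and for
completely solvable restricted Lie superalgebras.

The statement of our main result is modeled on the description of
differentiably simple superalgebras, which
goes back to Block \cite{Bl} and Cheng \cite{C}, in the form given to it for
conformal superalgebras by Fattori, Kac and Retakh \cite[Section 2]{FKR}.
There a minimal ideal is joined by a chain to a nilpotent maximal ideal.
Operators which are not homomorphisms induce homomorphisms between the factors
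of the chain, and these are controlled by the centroid. The centroid of the
simple factor is purely even, while that of the whole superalgebra is a
Grassmann algebra. Now $U(\g)$ degenerates to a differentiably simple
superalgebra $C\otimes\wedge(r)$, where $C$ is a simple Clifford algebra, and
the problem is to show that the Grassmann generators do not become invertible
when the degeneration is undone. We make them act between the factors of a
chain of modules, where they induce odd elements of a purely even centroid.
Afterwards we recover the maximal ideal from the minimal one. The main
ingredient is the module on which our argument is run. Borrowed tools
are credited where they appear.

In Section~\ref{sec.basic} we fix notation and embed $U(\g)$ in a complete
Artinian ring. Section~\ref{sec.module} contains the construction of the
module and the computation of the odd part of its centroid. We use it in
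Section~\ref{sec.compl} to find the radical of the completion, and return to
$U(\g)$ in Section~\ref{sec.radical}. Section~\ref{sec.modular} is devoted to
irreducible representations in positive characteristic.

\section{Basic definitions and constructions}\label{sec.basic}

\subsection{Enveloping algebras}
Throughout, $k$ is a field of characteristic different from $2$, and $\g$ is a
finite-dimensional Lie superalgebra over $k$. In characteristic $3$ the
identity $[y,[y,y]]=0$ for odd $y$ is included in the definition, so that the
Poincar\'e--Birkhoff--Witt (PBW) theorem holds. The parity automorphism of a
superalgebra is denoted by $\sigma$. For associative algebras the words
\emph{ideal}, \emph{prime} and \emph{simple} have their ordinary, ungraded,
meaning.

Put $U=U(\g)$ and $U_0=U(\g_\ev)$. Fix a basis $y_1,\dots,y_m$ of $\g_\od$.
The ordered monomials $y_I$, $I\subset\{1,\dots,m\}$, form a basis of $U$ both
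as a left and as a right $U_0$-module. Let $D$ be the division ring of
fractions of the Noetherian domain $U_0$. The \emph{rank} of a left
$U_0$-module $X$ is $\rk X=\dim_D(D\otimes_{U_0}X)$.

\subsection{The generic Clifford algebra}
Let $K$ be the field of fractions of $S(\g_\ev)$ and $V=K\otimes\g_\od$. The
formula
\[
B(y,y')=[y,y']\in\g_\ev\subset K,\qquad y,y'\in\g_\od,
\]
defines a symmetric $K$-bilinear form on $V$. We denote its kernel by $\fz$,
and put $r=\dim_K\fz$ and $\rho=m-r$. Thus $r=0$ if and only if $d(\g)\neq0$.
If $k$ is infinite, $\rho$ is the maximal rank of the forms $f([\,,\,])$ on
$\g_\od$, where $f\in\g_\ev^*$.

Let $A=\Cl(V)$ be the Clifford algebra with relations $vw+wv=B(v,w)$. Choose a
complement $V'$ to $\fz$ in $V$, with an orthogonal basis
$\eta_1,\dots,\eta_\rho$, and put $C=\Cl(V')$ and
$\eta=\eta_1\cdots\eta_\rho$. Then $\eta$ is invertible, and
\[
A=C\otimes_K\wedge(\fz)
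\]
as superalgebras. Let $\fn$ be the ideal $A\fz$.

\begin{lemma}\label{cliff}
The algebra $C$ is simple, and the even part of its center is $K$. The ideal
$\fn$ is the unique maximal ideal of $A$, and every non-zero ideal of $A$
contains $\fn^r$.
\end{lemma}

\begin{proof}
If $\rho$ is even, $C$ is central simple over $K$. If $\rho$ is odd, then
$C=C_\ev\otimes K[\eta]$ with $C_\ev$ central simple. Up to a constant and a
square, $\eta^2$ equals a non-zero principal $\rho\times\rho$ minor of
$([y_i,y_j])$. This polynomial has odd degree, so $\eta^2$ is not a square in
$K$ and $K[\eta]$ is a field. This proves the first statement.

The ideal $\fn$ is nilpotent and $A/\fn=C$. Multiplication by elements of
$\fz$ shows that a non-zero ideal meets $\fn^r=C\otimes\wedge^r(\fz)$, which
is a simple $C$-bimodule.
\end{proof}

\subsection{Completion}\label{sub.compl}
We realize $U$ as a deformation of a Clifford algebra, as in \cite{Bel}, and
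then microlocalize (cf.\ \cite{AVV}).

Let $\hbar$ be a central indeterminate. Let $\wt U\subset U[\hbar]$ be the
$k[\hbar]$-subalgebra generated by $\hbar^2\g_\ev$ and $\hbar\g_\od$, and let
$\wt U_0$ be the one generated by $\hbar^2\g_\ev$. By the PBW theorem the
elements $\wt y_I=\hbar^{|I|}y_I$ form a left and a right basis of $\wt U$
over $\wt U_0$. Moreover, $\wt U_0/\hbar\wt U_0=S(\g_\ev)$, and
$\wt U/\hbar\wt U$ is the Clifford algebra of $B$ over $S(\g_\ev)$. Here the
classes of $\hbar^2x$ and $\hbar y$ are identified with $x\in\g_\ev$ and
$y\in\g_\od$.

The set $\Sigma=\wt U_0\setminus\hbar\wt U_0$ is multiplicative, and its
elements become central non-zero-divisors in $\wt U/\hbar\wt U$. Hence they
are regular and $\ad$-nilpotent in $\wt U/\hbar^j\wt U$, and so form an Ore
set there. For a $\wt U$-module $X$ without $\hbar$-torsion put
\[
X^{\wedge}=\varprojlim_j\ \Sigma^{-1}(X/\hbar^jX).
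\]
Since localization is exact, $X^\wedge$ has no $\hbar$-torsion, is complete
and separated in the $\hbar$-adic topology, and
$X^\wedge/\hbar X^\wedge=K\otimes_{S(\g_\ev)}(X/\hbar X)$. Endomorphisms of
$X$ act on $X^\wedge$.

In particular, we obtain a superalgebra $R=\wt U^\wedge$ containing $\wt U$.
The same construction for $\g_\ev$ gives a subalgebra $R_0\supset\wt U_0$. The
$\wt y_I$ form a left and a right basis of $R$ over $R_0$, and
\[
R/\hbar R=A,\qquad R_0/\hbar R_0=K.
\]
Every non-zero element of $R_0$ is a unit times a power of $\hbar$. Hence
$\hD=R_0[\hbar^{-1}]$ is a division ring. It contains $U_0$, and therefore
$D$. The ring $\hQ=R[\hbar^{-1}]$ contains $U$ and has the left and right
basis $\{y_I\}$ over $\hD$. We give $\hQ$ the topology defined by the
subgroups $\hbar^jR$. The subring generated by $U[\hbar^{\pm1}]$ and
$\Sigma^{-1}$ is dense.

\subsection{Ideals}
By the \emph{reduction} of an ideal $I$ of $\hQ$ we mean the image of $I\cap R$
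in $A$. An element of $R$ with invertible image in $A$ is invertible, so the
reduction of a proper ideal is proper.

\begin{lemma}\label{ideals}
\begin{enumerate}
\item $Q=DU$ is a subring of $\hQ$.
\item If $I$ is an ideal of $U$ or of $Q$, then $\hD I$ is an ideal of $\hQ$
of left dimension $\rk I$. For two such ideals,
$(\hD I)(\hD I')=\hD II'$.
\item The left and the right dimension over $\hD$ of an ideal of $\hQ$ are
both equal to the dimension over $K$ of its reduction.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Right multiplication by a non-zero $s\in U_0$ is an injective endomorphism
of the finite-dimensional left $D$-space $DU$. So it is bijective, and
$DUs^{-1}=DU$.

(2) The left ideal $\hD I=\hQ I$ has dimension $\rk I$, because
$\hQ=\hD\otimes_DQ$. It is closed, being defined by linear equations over
$\hD$. Hence the elements $u$ with $\hD Iu\subset\hD I$ form a closed subring
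of $\hQ$. This subring contains $U[\hbar^{\pm1}]$, and it contains
$\Sigma^{-1}$ by the argument in (1). So it is all of $\hQ$. The product
formula follows from $\hD I\hD=\hD I$.

(3) All one-sided ideals of the domain $R_0$ are principal. Therefore
$I\cap R$ is a free $R_0$-module on either side, and its rank is the
corresponding dimension of $I$. The quotient $(I\cap R)/\hbar(I\cap R)$ is the
reduction of $I$, and $K$ is central in $A$.
\end{proof}

The ring $Q$ is the Artinian ring of fractions of $U$ studied in \cite{Beh}.

\section{A module with even centroid}\label{sec.module}

Here we construct an $R$-module $M$ by induction from a subalgebra attached to
a generic element of $\fz$.

\subsection{A generic element of the kernel}
Let $\theta_1,\dots,\theta_r$ be a basis of $\fz$, and let
$\Omega=K(s_1,\dots,s_r)$, where the $s_i$ are indeterminates. We use $\Omega$
as a new field of scalars and put $\g^\Omega=\Omega\otimes_k\g$, with the
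$\Omega$-bilinear bracket. Let $f:\g^\Omega_\ev\to\Omega$ be the
$\Omega$-linear function which extends the inclusion
$\g_\ev\subset K\subset\Omega$. The kernel of the form $f([\,,\,])$ on
$\g^\Omega_\od$ is $\Omega\fz$. Put
\[
z=s_1\theta_1+\dots+s_r\theta_r\in\g^\Omega_\od .
\]
A derivation $\partial\in\Der_k\Omega$ acts on $\g^\Omega$ and on its dual
through the coefficients. Define the $\Omega$-subspaces
\[
\fc=\ker(\ad z),\qquad \ft=\{\partial z\mid\partial\in\Der_k\Omega\},\qquad
\fh=[z,\g^\Omega_\od]\oplus\ft
\]
of $\g^\Omega$. Thus $\fh_\ev=[z,\g^\Omega_\od]$ and $\fh_\od=\ft$.

\begin{lemma}\label{subalg}
The space $\fh$ is an ideal of the subalgebra $\fc$, and $f(\fh_\ev)=0$. The
orthogonal complement of $\fc_\od$ in $\g^\Omega_\od$ with respect to
$f([\,,\,])$ is $\fh_\od$.
\end{lemma}

\begin{proof}
We have $f([z,y])=0$ for all odd $y$, that is, $f(\fh_\ev)=0$. Apply
$\partial$ to this equality for $y\in\g_\od$, and extend the result by
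linearity:
\begin{equation}\label{eq.diff}
(\partial f)([z,y])+f([\partial z,y])=0,\qquad y\in\g^\Omega_\od .
\end{equation}
A basis of $\g_\ev$ together with the $s_i$ generates $\Omega$ as a purely
transcendental extension of $k$. Hence $\partial f$ runs over all linear
functions on $\g^\Omega_\ev$, and \eqref{eq.diff} says that
$\fc_\od=\ft^\perp$. The space $\ft$ contains
$\theta_i=\partial z/\partial s_i$, and thus the kernel of the form. It
follows that $\fc_\od^\perp=\ft$.

Since $z$ lies in the kernel, $z\in\ft^\perp=\fc_\od$. So $[z,z]=0$ and
$(\ad z)^2=0$. Consequently $[z,\g^\Omega]$ is an ideal of $\fc$. For
$c\in\fc$, differentiation of $[z,c]=0$ gives
\begin{equation}\label{eq.ideal}
[\partial z,c]=-[z,\partial c]\in[z,\g^\Omega].
\end{equation}
For $c=z$ this means $2[z,\partial z]=0$, so $\ft\subset\fc$. By
\eqref{eq.ideal}, the space $[z,\g^\Omega]+\ft$ is an ideal of $\fc$.

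To see that this ideal equals $\fh$, we must check that $[x,z]\in\ft$ for
$x\in\g_\ev$. Let $\partial_x$ be the derivation of $\Omega$ which extends the
adjoint action of $x$ on $S(\g_\ev)$ and kills the $s_i$. By the Jacobi
identity, $B$ is equivariant for the operators $\ad x+\partial_x$ on $V$ and
$\partial_x$ on $K$. Therefore $\ad x+\partial_x$ preserves $\fz$. This gives
$[x,z]+\partial_xz\in\Omega\fz\subset\ft$, as required.
\end{proof}

\begin{remark}
Differentiation of the kernel of a form of maximal rank is the method by which
Duflo and Vergne \cite{DV} proved that generic coadjoint stabilizers are
abelian. The superalgebra $\fc/\fh$ is a quotient of the Duflo--Serganova
reduction $\fc/[z,\g^\Omega]$ of \cite{DS}.
\end{remark}

\subsection{The induced module}
Put $\wt U^\Omega=\Omega\otimes_k\wt U$ and
\[
X=\wt U^\Omega/\wt U^\Omega(\hbar^2\fh_\ev+\hbar\fh_\od).
\]
Since $\fh$ is a subalgebra, $X$ is free over $\Omega[\hbar]$ by the PBW
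theorem. We regard $X$ as a $\wt U$-module and define
\[
M=X^\wedge,\qquad \overline M=M/\hbar M .
\]
These are $\mathbb Z/2\mathbb Z$-graded modules over $R$ and $A$,
respectively. Since $\fh$ is an ideal of $\fc$, right multiplication by
$\hbar c$ is defined on $X$ for $c\in\fc_\od$. These operators, as well as the
scalars from $\Omega$, act on $M$ by $R$-endomorphisms. The operator on
$\overline M$ given by $\hbar c$ will be written $w\mapsto wc$.

We describe $\overline M$ explicitly. Let $P$ be the symmetric algebra over
$\Omega$ of $\g^\Omega_\ev/\fh_\ev$, and let $v_1,\dots,v_q$ be a basis of a
complement to $\fh_\od$ in $\g^\Omega_\od$. Then $X/\hbar X$ is a free
$P$-module with the basis $\{v_I\mathbf 1\}$, where $\mathbf 1$ is the class
of $1$ and $v_I$ runs over the ordered monomials. The ring $S(\g_\ev)$ acts on
it through the homomorphism
\begin{equation}\label{eq.embed}
S(\g_\ev)\to P,\qquad x\mapsto 1\otimes x+\fh_\ev\quad(x\in\g_\ev).
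\end{equation}
As $f(\fh_\ev)=0$, evaluation at $f$ is a homomorphism $P\to\Omega$. Its
composition with \eqref{eq.embed} is the inclusion
$S(\g_\ev)\subset\Omega$. So \eqref{eq.embed} is injective, and it embeds $K$
in the field of fractions $L$ of $P$. From now on $K$ is mapped to $L$ in this
way, and not through the scalars $\Omega$.

It follows that $\overline M\neq0$, and that $\overline M$ is contained in
\[
M_L=L\otimes_P(X/\hbar X)=\Cl(W)/\Cl(W)\fh_\od,\qquad
W=L\otimes_k\g_\od=L\otimes_KV .
\]
The form on $W$ is the extension of $B$. Its value on a pair of elements of
$\g^\Omega_\od\subset W$ is the class of their bracket in $P$.

\begin{lemma}\label{dual}
There are $c_1,\dots,c_q\in L\fc_\od$ with $B(c_i,v_j)=\delta_{ij}$ and
$B(c_i,\fh_\od)=0$. The subspace $\fz\subset A$ acts on $\overline M$ by zero.
\end{lemma}

\begin{proof}
We have $B(\fc_\od,\fh_\od)=0$, because $[\fc_\od,\fh_\od]\subset\fh_\ev$. The
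pairing of $\fc_\od$ with $v_1,\dots,v_q$ is given by a matrix over $P$. By
Lemma~\ref{subalg} this matrix has rank $q$ after evaluation at $f$. So it has
rank $q$ over $L$, and the $c_i$ exist. Consequently the kernel of $B$ on $W$
lies in $L\fh_\od$. Its elements therefore kill $\mathbf 1$. Since they
anticommute with $W$, they kill $M_L$.
\end{proof}

\subsection{The centroid}
The next definition is the analog of the centroid of a module in \cite{FKR}.

\begin{definition}
The \emph{centroid} of $\overline M$ is the superalgebra of $\Omega$-linear
operators on $\overline M$ which supercommute with the action of $A$ and
commute with the operators $w\mapsto wc$, $c\in\fc_\od$.
\end{definition}

\begin{proposition}\label{centroid}
The centroid of $\overline M$ has no non-zero odd elements.
\end{proposition}

\begin{proof}
Let $\varphi$ be an odd element of the centroid. It is linear over both $K$
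and $\Omega$, hence over $P$. So it extends to an $L$-linear operator on
$M_L$ which anticommutes with $W$. The element $w=\varphi(\mathbf 1)$ is odd,
and for $c\in L\fc_\od$ we have
\[
cw=-\varphi(c\mathbf 1)=-\varphi(\mathbf 1c)=-wc .
\]
Thus the supercommutator of $c_i$ with $w$ vanishes. On the basis
$\{v_I\mathbf 1\}$ the supercommutator with $c_i$ acts as the odd partial
derivative with respect to $v_i$. Hence $w\in L\mathbf 1$. Since $w$ is odd,
$w=0$. As $\mathbf 1$ generates $M_L$ over $\Cl(W)$, we get $\varphi=0$.
\end{proof}

\section{The radical of the completion}\label{sec.compl}

The goal of this section is the following analog of the chain of ideals in a
differentiably simple superalgebra.

\begin{theorem}\label{complete}
The ring $\hQ$ has a unique maximal ideal $\hN$, and the reduction of $\hN$ is
$\fn$. We have $\hN^{r+1}=0$ and
\[
\dim_{\hD}\hN^j/\hN^{j+1}=\binom rj2^\rho,\qquad 0\le j\le r.
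\]
The ideal $\hN^r$ is minimal.
\end{theorem}

\subsection{A second grading of $R$}
Put
\[
A^+=C\otimes\wedge^{\mathrm{even}}(\fz),\qquad
A^-=C\otimes\wedge^{\mathrm{odd}}(\fz)=A^+\fz .
\]

\begin{lemma}\label{split}
There is a decomposition $R=R^+\oplus R^-$ into closed $\sigma$-stable
$k[[\hbar]]$-submodules which is a $\mathbb Z/2\mathbb Z$-grading of the
algebra $R$ and satisfies $R^\pm/\hbar R^\pm=A^\pm$.
\end{lemma}

\begin{proof}
Lift $\eta$ to a homogeneous unit $\wt\eta$ of $R$, and consider the
automorphism
\[
\omega(u)=\wt\eta\,\sigma^{\rho+1}(u)\,\wt\eta^{-1}.
\]
It is $k[[\hbar]]$-linear and commutes with $\sigma$. Conjugation by $\eta$
acts as $(-1)^{\rho-1}$ on $V'$ and as $(-1)^\rho$ on $\fz$. So $\omega$
induces $\pm1$ on $A^\pm$. Hence $\omega^2-1$ is nilpotent on each
$R/\hbar^jR$, and this algebra is graded by the generalized eigenspaces of
$\omega$ for the eigenvalues $1$ and $-1$. Let $R^+$ and $R^-$ be their
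inverse limits.
\end{proof}

\subsection{The maximal ideal}
We now let $R^-$ act on the chain
$M\supset\hbar M\supset\hbar^2M\supset\cdots$, all of whose factors are
isomorphic to $\overline M$.

\begin{lemma}\label{kills}
$R^-M=0$.
\end{lemma}

\begin{proof}
Otherwise, since $M$ is separated, there is a largest $s\geq0$ such that
$R^-M\subset\hbar^sM$. For $u\in R^-$, the operator $\hbar^{-s}u$ on $M$
induces an operator on $\overline M$, which is zero if $u\in\hbar R^-$. We
obtain a non-zero homomorphism of $A^+$-bimodules
\[
\Phi:A^-\to\End_\Omega\overline M .
\]
It preserves parity, and its values commute with the operators $w\mapsto wc$.

Let $\theta\in\fz$. The field $K$ and the space $V'$ lie in $A^+$, so
$\Phi(\theta)$ commutes with $K$ and anticommutes with $V'$. It also
anticommutes with $\fz$, which acts by zero by Lemma~\ref{dual}. Thus
$\Phi(\theta)$ is an odd element of the centroid, and $\Phi(\theta)=0$ by
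Proposition~\ref{centroid}. Since $A^-=A^+\fz$, we get $\Phi=0$, a
contradiction.
\end{proof}

Let $J$ be the annihilator of $M$ in $R$, and put $\hN=J[\hbar^{-1}]$. Since
$M$ has no $\hbar$-torsion, $J\cap\hbar R=\hbar J$ and $\hN\cap R=J$. The
ideal $J/\hbar J$ of $A$ is proper, since it kills $\overline M\ne0$. It
contains $\fz$ by Lemma~\ref{kills}. Therefore
\begin{equation}\label{eq.red}
J/\hbar J=\fn .
\end{equation}
By Lemma~\ref{ideals}(3), $\dim_{\hD}\hQ/\hN=2^\rho$. A proper ideal
containing $\hN$ also has reduction $\fn$, hence the same dimension as $\hN$.
So $\hN$ is maximal.

\subsection{The chain of powers}
We shall repeatedly use the following consequence of completeness. If an
$R^+$-submodule $Y$ of $R$ and finitely many elements $w_i\in Y$ satisfy
$Y=\sum R^+w_i+\hbar Y$, then $Y=\sum R^+w_i$.

Lift the basis $\theta_1,\dots,\theta_r$ of $\fz$ to elements
$\xi_1,\dots,\xi_r$ of $R^-$. By Lemma~\ref{kills}, $J=J^+\oplus R^-$, where
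$J^+=J\cap R^+$. By \eqref{eq.red},
$J^+/\hbar J^+=\fn\cap A^+=A^+\fz^2$. Hence
\[
R^-=\sum_aR^+\xi_a,\qquad J^+=\sum_{a,b}R^+\xi_a\xi_b=(R^-)^2 .
\]
It follows that $J=RR^-=R^-R$ and $J^j=R(R^-)^j$. By induction on $j\geq1$, the
left $R^+$-module $(R^-)^j$ is generated by the products
$\xi_{a_1}\cdots\xi_{a_j}$. Furthermore,
\[
\xi_a\xi_b+\xi_b\xi_a\in J^+\cap\hbar R=\hbar J^+=\hbar(R^-)^2 .
\]
So these products are alternating in their indices modulo $\hbar(R^-)^j$.
Therefore $(R^-)^j$ is generated by the ordered products $\xi_I$ with $|I|=j$,
and
\[
\hN^j=\sum_{|I|=j}\hQ\,\xi_I .
\]

In particular $\hN^{r+1}=0$, so $\hN$ is the only maximal ideal. The left
$\hQ/\hN$-module $\hN^j/\hN^{j+1}$ has $\binom rj$ generators, and so its
dimension is at most $\binom rj2^\rho$. These bounds add up to
$2^m=\dim_{\hD}\hQ$, hence each of them is attained. Finally, by
Lemmas~\ref{cliff} and~\ref{ideals}(3), a non-zero ideal of $\hQ$ has
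dimension at least $2^\rho=\dim_{\hD}\hN^r$. Theorem~\ref{complete} is proved.

\section{The prime radical of $U(\g)$}\label{sec.radical}

We come to the main result.

\begin{theorem}\label{main}
Let $\g$ be a finite-dimensional Lie superalgebra over a field of
characteristic different from $2$. Let $\rho$ be the rank of the matrix
$([y_i,y_j])$ over $S(\g_\ev)$, and let $r=\dim\g_\od-\rho$. Then $U(\g)$ has
a unique minimal prime ideal $N$. It satisfies $N^r\neq0$, $N^{r+1}=0$, and
\[
\rk N^j/N^{j+1}=\binom rj2^\rho,\qquad 0\le j\le r .
\]
\end{theorem}

Here $N^0=U(\g)$. What remains to be shown is that the nilpotent ideal $\hN$
was not created by the completion. In characteristic zero we do this by
exhibiting a non-zero element of $Q$ in the minimal ideal $\hN^r$.

\subsection{A semi-invariant}
For $x\in\g_\ev$, let $\delta_0(x)$ and $\delta_1(x)$ be the traces of $\ad x$
on $\g_\ev$ and on $\g_\od$. The following fact about Lie algebras is known
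(cf.\ \cite{DDV}); we include a proof.

\begin{lemma}\label{semi}
If $\operatorname{char}k=0$, there is a non-zero $a\in D$ such that
$[x,a]=-\delta_0(x)a$ for all $x\in\g_\ev$.
\end{lemma}

\begin{proof}
Let $\fa$ be the algebraic hull of $\g_\ev$ in a faithful finite-dimensional
representation. By Chevalley's theorem $[\fa,\fa]\subset\g_\ev$, so the
character $\tr\ad_\fa$ restricts to $\delta_0$. Let $\pi$ be the Poisson
bivector on $\fa^*$, let $2t$ be its generic rank, and put $l=\dim\fa-2t$. By
Rosenlicht's theorem there are $l$ algebraically independent invariant
rational functions $\phi_1,\dots,\phi_l$ on $\fa^*$. Their differentials form a
basis of the generic kernel of $\pi$. The contraction of a constant volume
form with $\pi^{\wedge t}$ also spans the top exterior power of this kernel. So
it equals $b\,d\phi_1\wedge\dots\wedge d\phi_l$ for a non-zero rational
function $b$. As $\pi$ and the $\phi_i$ are invariant, $b$ is a semi-invariant
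of weight $\tr\ad_\fa$.

Write $b=b_1/b_2$ with coprime $b_1,b_2\in S(\fa)$. Then $b_1$ and $b_2$ are
semi-invariants. Filter $S(\fa)$ by the degree in the variables complementary
to $\g_\ev$. The associated graded $\g_\ev$-module is
$S(\g_\ev)\otimes S(\fa/\g_\ev)$, with the trivial action on the second
factor. So a non-zero leading coefficient of $b_i$ is a semi-invariant in
$S(\g_\ev)$ with the same $\g_\ev$-weight as $b_i$. Let $a_i\in U_0$ be its
symmetrization, and take $a=a_2a_1^{-1}$.
\end{proof}

\subsection{An element of the minimal ideal}
The construction below uses the fact that $U$ is a twisted Frobenius extension
of $U_0$ \cite{BF}. The resulting element is a version of Gorelik's
anticentral element \cite{G}, with $a$ compensating for the twist.

\begin{proposition}\label{ghost}
If $\operatorname{char}k=0$, then $Q\cap\hN^r\ne0$.
\end{proposition}

\begin{proof}
Let $E:\hQ\to\hD$ be the left $\hD$-linear map which takes the coefficient of
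$y_1\cdots y_m$. Let $\alpha$ be the automorphism of $U_0$ given by
$\alpha(x)=x-\delta_1(x)$. The supertrace $\delta_0-\delta_1$ vanishes on
$[\g,\g]_\ev$, so there is an automorphism $\gamma$ of $U$ such that
\[
\gamma(x)=x+\delta_1(x)-\delta_0(x)\quad(x\in\g_\ev),\qquad
\gamma(y)=(-1)^{m-1}y\quad(y\in\g_\od).
\]
The automorphisms $\alpha$ and $\gamma$ preserve $\wt U_0$ and $\Sigma$, and
$\gamma$ preserves $\wt U$. So they extend continuously to $\hD$ and $\hQ$,
respectively. Note that $\gamma$ preserves $Q$, $\hD$ and $\hN$, and induces
$\sigma^{m-1}$ on $A$. With $a$ as in Lemma~\ref{semi}, we have
\begin{equation}\label{eq.twist}
E(ub)=E(u)\alpha(b),\qquad ba=a\,\gamma(\alpha(b)),\qquad u\in\hQ,\ b\in\hD .
\end{equation}
Indeed, for $b\in\g_\ev$ these follow from the PBW theorem and from the choice
of $a$. They extend to sums, products, inverses and limits.

The map $\hbar^{-m}E$ sends $R$ to $R_0$. It induces the map
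$\overline E:A\to K$ which takes the coefficient of $y_1\cdots y_m$. For
$|I|+|I'|\le m$, the value $\overline E(y_Iy_{I'})$ is $\pm1$ if $I'$ is the
complement of $I$, and is $0$ otherwise. So the pairing $\overline E(uv)$ is
non-degenerate. Hence the matrix $(\hbar^{-m}E(\wt y_I\wt y_{I'}))$ is
invertible over $R_0$, and the matrix $(E(y_Iy_{I'}))$ is invertible over
$\hD$ and thus over $D$.

Consequently, for every right $\hD$-basis $\{w_i\}$ of $\hQ$ there is a unique
left basis $\{u_i\}$ with $E(u_iw_j)=\delta_{ij}$. Put
\[
T=\sum_iw_i\,a\,\gamma(u_i).
\]
If the row $w=(w_i)$ is replaced by $wG$ with an invertible matrix $G$, then
the column $u=(u_i)$ is replaced by $\alpha(G)^{-1}u$. By \eqref{eq.twist},
$T$ does not change. We compute it in three bases.

First take the basis $\{y_I\}$. Its dual basis lies in $Q$, so $T\in Q$.

Next take a basis adapted to the chain of powers of $\hN$. If $w_i$ represents
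a basis vector of $\hN^j/\hN^{j+1}$, then $E(u_i\hN^{j+1})=0$. The space of
all $u$ with $E(u\hN^{j+1})=0$ contains $\hN^{r-j}$, and its dimension is
$2^m-\dim\hN^{j+1}$. By Theorem~\ref{complete} and Lemma~\ref{ideals}(3), this
number equals $\dim\hN^{r-j}$. Hence $u_i\in\hN^{r-j}$, and $T\in\hN^r$.

Finally take the basis $\{\wt y_I\}$. After multiplication by a power of
$\hbar$, the element $T$ lies in $R$, and its image in $A$ is
\[
\lambda\sum_Iy_I\,\sigma^{m-1}(\bar u_I),\qquad 0\neq\lambda\in K,
\]
where $\{\bar u_I\}$ is the basis of $A$ dual to $\{y_I\}$ with respect to
$\overline E$. The element $\bar u_I$ has parity $m-|I|$. The supercommutator
with a generator $y_i$ lowers the length of monomials in $A$, so
$\overline E$ vanishes on all supercommutators. Therefore
\[
\overline E\bigl(y_I\sigma^{m-1}(\bar u_I)\bigr)
=(-1)^{(m-|I|)(m-1+|I|)}\,\overline E(\bar u_Iy_I)=1 .
\]
The sum over $I$ is $2^m\neq0$, so $T\ne0$.
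\end{proof}

\subsection{Positive characteristic}\label{sub.charp}
Suppose that $\operatorname{char}k=p>2$, and let $x_1,\dots,x_n$ be a basis of
$\g_\ev$. Each operator $\ad x_i$ on $\g$ is a root of a monic $p$-polynomial,
and we may take all of these of the same degree $p^e$. The value $\zeta_i$ of
this polynomial at $x_i$ is central in $U$. The ordered monomials in the $x_i$
with exponents less than $p^e$ form a basis of $U_0$ over the polynomial ring
$Z=k[\zeta_1,\dots,\zeta_n]$.

The elements $\hbar^{2p^e}\zeta_i$ of $\wt U_0$ reduce to $x_i^{p^e}$. So they
generate a subfield $F$ of $R_0$, central in $R$, which maps isomorphically
onto the subfield $\overline F=k(x_1^{p^e},\dots,x_n^{p^e})$ of $K$. The above
monomials, rescaled by powers of $\hbar$, reduce to a basis of $K$ over
$\overline F$, and hence form a basis of $R_0$ over $F[[\hbar]]$. Putting
$\hZ=F((\hbar))$, we get
\begin{equation}\label{eq.central}
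\hD=\hZ\otimes_ZU_0,\qquad \hQ=\hZ\otimes_ZU,\qquad
\dim_{\hZ}\hD=[K:\overline F]=p^{ne}.
\end{equation}

\subsection{Proof of Theorem~\ref{main}}
Put $N=U\cap\hN$.

\begin{lemma}\label{descent}
$\hN=\hD N$.
\end{lemma}

\begin{proof}
Since $Q\cap\hN=DN$, it is enough to find an ideal $N'$ of $Q$ with
$\hN=\hD N'$.

Let $\operatorname{char}k=0$. Choose $0\ne T\in Q\cap\hN^r$, and let $N'$ be
the left annihilator of $QT$ in $Q$. This is a proper two-sided ideal. The
conditions $uw=0$, $w\in QT$, are left linear equations on $u$ with
coefficients in $D$. So the left annihilator of $QT$ in $\hQ$ is $\hD N'$. It
contains $\hN$, because $\hN^{r+1}=0$, and it is a proper ideal by
Lemma~\ref{ideals}(2). Hence it equals $\hN$.

Let $\operatorname{char}k=p$, and let $Z'$ be the field of fractions of $Z$.
Then $Q=Z'\otimes_ZU$ is a finite-dimensional $Z'$-algebra, and
$\hQ=\hZ\otimes_{Z'}Q$ by \eqref{eq.central}. The field $F((\hbar))$ is
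separable over $F(\hbar)=Z'(\hbar)$, since the ring $F[\hbar]$ is excellent.
So it is separable over $Z'$. The radical of a finite-dimensional algebra
commutes with separable extensions of the ground field, and we take for $N'$
the radical of $Q$.
\end{proof}

By Lemmas~\ref{descent} and~\ref{ideals}(2), we have $\hN^j=\hD N^j$ and
$\rk N^j=\dim_{\hD}\hN^j$. So the statements about the powers of $N$ follow
from Theorem~\ref{complete}. If $I$ and $I'$ are ideals of $U$ with
$II'\subset N$, then $(\hD I)(\hD I')\subset\hN$. As $\hN$ is maximal, one of
$I$, $I'$ lies in $\hN$, and hence in $N$. Thus $N$ is prime. Being nilpotent,
it is contained in every prime ideal. Theorem~\ref{main} is proved.

\subsection{Consequences}
Since $N=0$ exactly when $r=0$, we obtain the converse of Bell's criterion.

\begin{corollary}\label{bell}
The following conditions are equivalent:
\begin{enumerate}
\item $U(\g)$ is prime;
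\item $U(\g)$ is semiprime;
\item $\det([y_i,y_j])\neq0$ in $S(\g_\ev)$.
\end{enumerate}
\end{corollary}

\begin{example}
Let $k=\mathbb C$, and let $W(n)$ be the Lie superalgebra of derivations of
$\wedge(n)$. It is proved in \cite{WPW} that $d(W(n))=0$ for odd $n\ge5$.
Hence $U(W(n))$ is not semiprime for these $n$. More generally, the list in
\cite{W} of the simple Lie superalgebras satisfying Bell's criterion is the
complete list of those with a semiprime enveloping algebra.
\end{example}

\begin{example}
Let $\g\subset\mathfrak{gl}(n|n)$ be the complex periplectic superalgebra with
$\g_\ev=\mathfrak{gl}_n$. Its odd part is the sum of two abelian subspaces,
consisting of the symmetric matrices $b$ and the skew-symmetric matrices $c$.
So $\rho\le n(n-1)$. For a diagonal matrix $f$ we have
$\tr(fbc)=\sum_{i<j}(f_i-f_j)b_{ij}c_{ji}$, and the bound is attained when the
$f_i$ are distinct. Thus $r=n$, and the prime radical of $U(\g)$ has
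nilpotency index exactly $n+1$.
\end{example}

\begin{remark}
In contrast with the differentiably simple case, $Q$ need not be the tensor
product of a simple superalgebra and $\wedge(r)$. Let $\g$ be spanned by an
even $x$ and an odd $y$, with $[x,y]=y$ and $[y,y]=0$. Then $r=1$, but no
non-zero odd element of $Q=k(x)\oplus k(x)y$ commutes with $x$.
\end{remark}

\section{Representations in positive characteristic}\label{sec.modular}

In this section $k$ is algebraically closed of characteristic $p>2$. Let
$\mathcal M(\g)$ be the maximal dimension of an irreducible
$\mathbb Z/2\mathbb Z$-graded $\g$-module. For the Lie algebra $\g_\ev$ this is
the maximal dimension of an irreducible module in the usual sense.

\begin{theorem}\label{kw}
For every finite-dimensional Lie superalgebra $\g$ over $k$,
\[
\mathcal M(\g)=2^{\lceil\rho/2\rceil}\,\mathcal M(\g_\ev).
\]
\end{theorem}

\subsection{Degrees}
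The \emph{degree} of a finite-dimensional simple algebra is the square root of
its dimension over its center. After extension of the ground field to its
algebraic closure, every simple module has dimension equal to the degree. The
degree of a semisimple algebra is the largest degree of a simple component.

We use the notation of Section~\ref{sub.charp} and put $\Gamma=\hQ/\hN$. This
is a simple algebra of dimension $2^\rho p^{ne}$ over $\hZ$. It contains $\hD$,
and $\sigma$ acts on it because $\hN$ is the unique maximal ideal.

\begin{lemma}\label{degree}
The skew group algebra $\Gamma\rtimes\mathbb Z/2\mathbb Z$ defined by $\sigma$
is semisimple of degree $2^{\lceil\rho/2\rceil}\deg\hD$.
\end{lemma}

\begin{proof}
Let $H=H_\ev\oplus H_\od$ be the center of $\Gamma$. The $F[[\hbar]]$-lattice
$R/J$ in $\Gamma$ reduces to $C$ modulo $\hbar$. The image of
$H_\ev\cap(R/J)$ in $C$ is an $\overline F$-subalgebra of dimension
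$[H_\ev:\hZ]$, and it lies in $K$ by Lemma~\ref{cliff}. It is thus a field
between $\overline F$ and $K$, so $[H_\ev:\hZ]$ is a power of $p$. The degree
$[H:H_\ev]$ is $1$ or $2$. The equality
\[
(\deg\Gamma)^2\,[H:\hZ]=2^\rho p^{ne}
\]
now shows that $H_\od\neq0$ exactly when $\rho$ is odd, and that
$\deg\Gamma=2^{\lfloor\rho/2\rfloor}p^s$ for some $s$.

By \eqref{eq.central}, $\deg\hD$ is a power of $p$. Extend the scalars to an
algebraic closure of $\hZ$. Restriction of a simple $\Gamma$-module shows that
$\deg\hD$ divides $\deg\Gamma$. Since $\Gamma$ is free of rank $2^\rho$ over
$\hD$, induction of a simple $\hD$-module shows that $\deg\Gamma$ divides
$2^\rho\deg\hD$. Hence $p^s=\deg\hD$.

If $\rho$ is even, then $\sigma$ is trivial on $H$, and so it is inner by the
Skolem--Noether theorem. The skew group algebra is then
$\Gamma\otimes_HH[t]/(t^2-h)$ for some $0\neq h\in H$, and it is semisimple of
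degree $\deg\Gamma$. If $\rho$ is odd, $\sigma$ is non-trivial on $H$. The skew
group algebra is then simple with center $H_\ev$, so its degree is
$2\deg\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{kw}}
Irreducible graded $\g$-modules are the simple modules over
$U\rtimes\mathbb Z/2\mathbb Z$. Since $N$ is nilpotent and $\sigma$-stable,
they are the simple modules over
$\Lambda=(U/N)\rtimes\mathbb Z/2\mathbb Z$. The algebra $\Lambda$ is contained
in $\Gamma\rtimes\mathbb Z/2\mathbb Z$ and spans it over the central field
$\hZ$. Hence $\Lambda$ is semiprime, and the two algebras satisfy the same
multilinear identities.

Moreover, $\Lambda$ is a finite module over the finitely generated commutative
algebra $Z$. So its simple modules are finite-dimensional, and its Jacobson
radical is nilpotent, hence zero. By the Amitsur--Levitzki theorem, both
$\mathcal M(\g)$ and the degree of $\Gamma\rtimes\mathbb Z/2\mathbb Z$ are
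equal to the least $d$ for which $\Lambda$ satisfies the standard identity of
degree $2d$. The same argument for $U_0\subset\hD$ gives
$\mathcal M(\g_\ev)=\deg\hD$. The theorem now follows from
Lemma~\ref{degree}.

\subsection{The first Kac--Weisfeiler conjecture}
Let $\g$ be restricted, and let $\rho_0$ be the maximal rank of the forms
$f([\,,\,])$ on $\g_\ev$, where $f\in\g_\ev^*$. The conjecture of \cite{VK}
states that $\mathcal M(\g_\ev)=p^{\rho_0/2}$. Its super version \cite{Sh}
states that
\begin{equation}\label{eq.shu}
\mathcal M(\g)=p^{\rho_0/2}\,2^{\lceil\rho/2\rceil}.
\end{equation}
By \cite{MST}, for every $d$ there is a number $p_0(d)$ such that the former
conjecture holds for all restricted subalgebras of $\mathfrak{gl}_d(k)$ when
$p>p_0(d)$. Together with Theorem~\ref{kw}, this gives

\begin{corollary}
Formula \eqref{eq.shu} holds for a restricted Lie superalgebra $\g$ if and
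only if the first Kac--Weisfeiler conjecture holds for $\g_\ev$. In
particular, it holds whenever $\g_\ev$ is a restricted subalgebra of
$\mathfrak{gl}_d(k)$ and $p>p_0(d)$, with no condition on $\g_\od$.
\end{corollary}

\end{document}
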